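\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\ed}{\epsilon_{\mathrm{d}}}

\begin{document}

\title[Dissipation anomaly for a dyadic model]
{A short proof of the dissipation anomaly for a dyadic model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cheskidov and Friedlander proved that the forced viscous dyadic model has an
exponentially attracting fixed point, and that its mean dissipation rate tends
to the positive inviscid rate as the viscosity vanishes. We give a short,
self-contained proof of this theorem. Attraction follows from one application of
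the inequality of arithmetic and geometric means, with weights supplied by the
steady equation. No monotonicity or rapid decay of the fixed point is needed. As
a result, the range $3/2<c\leq 5/2$ of the scaling parameter extends to the
sharp range $0<c\leq 3$, which contains Kolmogorov's case $c=1$.
\end{abstract}
\maketitle

\section{Introduction}

In Kolmogorov's picture of turbulence, a flow governed by the three-dimensional
Navier-Stokes equations
\[
\partial_t u+(u\cdot\nabla)u=-\nabla p+\nu\Delta u+f,\qquad \nabla\cdot u=0,
\]
carries energy from the scale of the force to scales at which viscosity can
remove it. The time average of $\nu\|\nabla u\|_2^2$ is then expected to have a
positive limit as $\nu\to0$ (see Frisch \cite{Fr}). This prediction is known as
the dissipation anomaly.

One setting in which it can be verified is the dyadic model of Desnyansky and
Novikov \cite{DN},
\begin{equation}\label{e:dyadic}
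\ddt a_j+\nu 4^{j}a_j-\lambda^{j-1}a_{j-1}^2+\lambda^{j}a_ja_{j+1}=f_j,
\qquad j\geq 0.
\end{equation}
Here $\lambda=2^c$, $a_{-1}=0$, $f_0>0$, and $f_j=0$ for $j\geq1$. The parameter
$c$ measures intermittency. The values relevant to three-dimensional flows are
$1\leq c\leq 5/2$, and $c=1$ gives Kolmogorov's scaling. We use the norms
\[
|a|^2=\sum_{j\geq0}a_j^2,\qquad \|a\|_{H^1}^2=\sum_{j\geq0}4^ja_j^2 .
\]
The survey \cite{CDF} derives the model and describes its history.

For $\nu=0$, Cheskidov, Friedlander, and Pavlovi\'c \cite{CFP1,CFP2} showed that
nonnegative solutions converge to an explicit fixed point and dissipate energy
anomalously. The viscous problem was solved by Cheskidov and Friedlander
\cite{CF} for $3/2<c\leq5/2$. Adapting an argument of Heywood \cite{H}, they
first prove that the rescaled fixed point is a decreasing sequence, which is
where $c>3/2$ enters. Monotonicity gives the inviscid limit of the fixed point
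and, through a constrained maximization problem, a bound on a ratio of its
components. That bound and the super-exponential decay of the fixed point then
close an energy estimate for the perturbation.

Later, Barbato, Bianchi, Flandoli, and Morandin \cite{BBFM} proved existence and
uniqueness of the nonnegative fixed point for all $c>0$. Dai, Hoeller, Peng, and
Zhang \cite{DHPZ} obtained exponential stability in a magnetohydrodynamic
extension of the model for $c\leq2$ and a small force. For a white-in-time
force, Friedlander, Glatt-Holtz, and Vicol \cite{FGV} established the
dissipation anomaly for $1\leq c<2$. We know of no earlier proof of the theorem
of \cite{CF} that avoids monotonicity.

We keep the rescaling of \cite{CF} and the idea, due to \cite{CFP2,CF}, of
completing squares in the energy balance for the perturbation. The main new point
is the choice of the squares. The one completed in \cite{CF} leaves a cross
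term, and the ratio bound is there to absorb it. The steady equation provides
weights for which no cross term is left; see \eqref{e:amgm}. The inviscid limit
then requires only an upper bound on the fixed point, which we read off at its
largest rescaled component.

Our results hold for $0<c\leq3$. In Section 2 we construct a positive fixed
point $\alpha^\nu$ and show that it tends to the inviscid one as $\nu\to0$. In
Section 3 we prove that every solution with nonnegative data in $l^2$ satisfies
\[
|a(t)-\alpha^\nu|^2\leq e^{-\nu t}|a(0)-\alpha^\nu|^2 .
\]
In Section 4 we deduce the dissipation anomaly,
\[
\lim_{\nu\to0}\lim_{T\to\infty}\frac1T\int_0^T\nu\|a(t)\|_{H^1}^2\,dt
=\ed:=2^{c/6}f_0^{3/2}.
\]
These three sections contain the whole proof, and it uses no outside result on
the model. Section 5 locates the dissipation range. The appendix is included
only for completeness: it proves the inviscid theorem, quoted in \cite{CF}, that
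identifies $\ed$ as the anomalous dissipation rate for $\nu=0$.

\section{The fixed point}

Unless stated otherwise, $0<c\leq3$ and $\nu>0$. Put
\[
\alpha^0_j=2^{c/6}f_0^{1/2}\lambda^{-j/3},\qquad
q=4\lambda^{-2/3}\in[1,4),\qquad \mu=2^{c/6}f_0^{-1/2}\nu .
\]
The sequence $\alpha^0$ is the fixed point for $\nu=0$, and $f_0\alpha^0_0=\ed$.
A sequence $\alpha_j=\alpha^0_jA_j$ is a fixed point of \eqref{e:dyadic} if and
only if
\begin{equation}\label{e:steady}
A_{j-1}^2=A_j\,(A_{j+1}+\mu q^j),\qquad j\geq0,
\end{equation}
where $A_{-1}=1$ accounts for the force. Multiplying the equations with
$0\leq j\leq k$ by $A_j$ and adding them gives the flux identity
\begin{equation}\label{e:flux}
A_k^2A_{k+1}+\mu\sum_{j=0}^kq^jA_j^2=A_0 .
\end{equation}

We solve \eqref{e:steady} backwards from a large index. This is a familiar
device for such recursions; compare Filonov \cite{Fi}.

\begin{lemma}\label{l:exist}
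For every $\nu>0$ there is a fixed point $\alpha^\nu_j=\alpha^0_jA_j$ with
$0<A_j\leq\sqrt5$ for all $j$. It satisfies
$\nu\|\alpha^\nu\|_{H^1}^2=f_0\alpha^\nu_0$.
\end{lemma}

\begin{proof}
Fix $N\geq1$. Given $s\geq0$, set $A_N=A_{N+1}=s$ and define
$A_{N-1},\dots,A_{-1}$ by taking nonnegative square roots in \eqref{e:steady}
for $j=N,\dots,0$. These numbers are continuous in $s$, vanish for $s=0$, and
exceed $s$ for $s>0$. Hence we can choose $s>0$ so that $A_{-1}=1$.

The maximum $M$ of $A_{-1},\dots,A_{N+1}$ is attained at some index $j<N$. If
$j=-1$, then $M=1$. Otherwise, equation $j$ of \eqref{e:steady} gives
$\mu q^jM\leq A_{j-1}^2\leq M^2$, so $\mu q^{j+1}\leq4M$. Equation $j+1$ now
gives $M^2\leq 5MA_{j+1}$. Therefore, by \eqref{e:flux},
\[
M^3\leq5A_j^2A_{j+1}\leq5A_0\leq5M .
\]
In both cases $M\leq\sqrt5$. Letting $N\to\infty$ along a diagonal subsequence,
we obtain a solution of \eqref{e:steady} with $0\leq A_j\leq\sqrt5$. It is
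positive, since $A_{-1}=1$ and $A_{j-1}\neq0$ forces $A_j\neq0$.

Finally, $q\geq1$ and \eqref{e:flux} imply $A_k\to0$. Thus
$\mu\sum_jq^jA_j^2=A_0$, which is the asserted equality in rescaled form.
\end{proof}

\begin{lemma}\label{l:conv}
As $\nu\to0$, we have $A_j\to1$ for each $j$, and $|\alpha^\nu-\alpha^0|\to0$.
\end{lemma}

\begin{proof}
Since $0<A_j\leq\sqrt5$, it suffices to identify the componentwise limits along
sequences $\nu_n\to0$. Such a limit $L$ is bounded and satisfies $L_{-1}=1$ and
$L_{j-1}^2=L_jL_{j+1}$ for $j\geq0$. It is therefore positive, and its logarithm
solves a linear recursion, whence
\[
\log L_j=\tfrac13\bigl(1-(-2)^{j+1}\bigr)\log L_0 .
\]
This is bounded above only if $L_0=1$, and then $L_j=1$ for all $j$. Convergence
in $l^2$ follows by dominated convergence, because
$0<\alpha_j^\nu\leq\sqrt5\,\alpha^0_j$.
\end{proof}

\section{The global attractor}

We work with the same class of solutions as \cite{CF}.

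\begin{definition}
For $\nu\geq0$, a \emph{solution} is a map $a:[0,\infty)\to l^2$ whose
components are $C^1$, satisfy \eqref{e:dyadic}, and have $a_j(0)\geq0$.
\end{definition}

Solutions exist for all such data (see, e.g., \cite[Section 3]{BBFM}), and we do
not assume that they are unique. They remain nonnegative, as one sees by using
an integrating factor in
$\ddt a_j\geq-(\nu4^j+\lambda^ja_{j+1})a_j$. Multiplying \eqref{e:dyadic} by
$a_j$, summing, and integrating, we get
\begin{equation}\label{e:energy}
\frac12\sum_{j=0}^ka_j(t)^2
+\int_0^t\Bigl(\nu\sum_{j=0}^k4^ja_j^2+\lambda^ka_k^2a_{k+1}\Bigr)d\tau
\leq\frac12|a(0)|^2+f_0\int_0^ta_0\,d\tau .
\end{equation}
The right side does not depend on $k$. So for $\nu>0$ the function
$\|a\|_{H^1}^2$ is integrable on bounded time intervals.

\begin{theorem}\label{t:attractor}
Let $0<c\leq3$ and $\nu>0$. For every solution $a$, the difference
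$b=a-\alpha^\nu$ satisfies
\begin{equation}\label{e:main}
|b(t)|^2\leq e^{-\nu t}|b(0)|^2\quad(t\geq0),\qquad
\nu\int_0^\infty\|b(t)\|_{H^1}^2\,dt\leq|b(0)|^2 .
\end{equation}
In particular, $\alpha^\nu$ is the only nonnegative fixed point in $l^2$, and it
is an exponential global attractor.
\end{theorem}

\begin{proof}
Write $\alpha=\alpha^\nu$ and $D_j=\nu4^j+\lambda^j\alpha_{j+1}$. With
$\alpha_{-1}=b_{-1}=0$, we have
\[
\ddt b_j=-D_jb_j+\lambda^{j-1}(a_{j-1}+\alpha_{j-1})b_{j-1}-\lambda^ja_jb_{j+1}.
\]
When we multiply by $2b_j$ and sum, the terms containing $a$ telescope. Thus
$E_k=\sum_{j=0}^kb_j^2$ obeys
\begin{equation}\label{e:balance}
\ddt E_k=-2\sum_{j=0}^kD_jb_j^2+2\sum_{j=0}^{k-1}\lambda^j\alpha_jb_jb_{j+1}
-2\lambda^ka_kb_kb_{k+1}.
\end{equation}
The steady equation for shell $j+1$ reads
$\alpha_{j+1}D_{j+1}=\lambda^j\alpha_j^2$. In other words, $\lambda^j\alpha_j$
is the geometric mean of $\lambda^j\alpha_{j+1}=D_j-\nu4^j$ and $D_{j+1}$. Hence
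\begin{equation}\label{e:amgm}
2\lambda^j\alpha_jb_jb_{j+1}\leq(D_j-\nu4^j)\,b_j^2+D_{j+1}b_{j+1}^2 .
\end{equation}
For the last term in \eqref{e:balance}, nonnegativity of $a$ and $\alpha$ gives
$-b_kb_{k+1}\leq a_k\alpha_{k+1}+\alpha_ka_{k+1}$. By Lemma~\ref{l:exist},
$\lambda^k(\alpha_k+\alpha_{k+1})\leq C\lambda^{2k/3}\leq C4^k$, with $C$
independent of $k$. Inserting these bounds in \eqref{e:balance} yields
\begin{equation}\label{e:trunc}
\ddt E_k+\nu\sum_{j=0}^k4^jb_j^2\leq R_k:=4C\,4^k(a_k^2+a_{k+1}^2).
\end{equation}
Since $\|a\|_{H^1}^2$ is integrable on $[0,t]$, we have $\int_0^tR_k\,d\tau\to0$
as $k\to\infty$. Integrating \eqref{e:trunc} and letting $k\to\infty$, then
$t\to\infty$, proves the second estimate in \eqref{e:main}. The first follows by
integrating $\ddt(e^{\nu t}E_k)\leq e^{\nu t}R_k$, which is a consequence of
\eqref{e:trunc}, and letting $k\to\infty$. Uniqueness follows by taking $a$
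constant in time.
\end{proof}

\begin{remark}
The decay rate in \cite[Theorem 3.4]{CF} is $2\gamma\nu$, where $\gamma$ comes
from \cite[Lemma 2.4]{CF}. Letting $\mu\to0$ in that lemma shows that
$\gamma<1/2$. So \eqref{e:main} contains the estimate of \cite{CF}.
\end{remark}

\begin{remark}
Nonnegativity of a fixed point $\alpha$ is automatic if $\alpha\in H^1$, or if
$\alpha\in l^2$ and $c\leq2$. Indeed, $\alpha_jD_j\geq0$, so $\alpha_j<0$ forces
$\alpha_{j+1}\leq-\nu2^{(2-c)j}$, and the same then holds at all later indices.
For $2<c<3$, however, the uniqueness assertion of \cite{CF} has to be understood
among nonnegative or $H^1$ fixed points. When $\mu=q^2-q^{-1}$, the sequence
$A_j=-q^{j+1}$, $j\geq0$, solves \eqref{e:steady} and gives a negative fixed
point in $l^2$. Similar steady states of the unforced model appear in
\cite{BMR,Fi}.
\end{remark}

\section{Dissipation anomaly}

We first recall the meaning of the constant $\ed=f_0\alpha^0_0$. The energy lost
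during $[0,T]$ by a solution $a$ of the inviscid model is
\[
W(T)=\frac12|a(0)|^2-\frac12|a(T)|^2+f_0\int_0^Ta_0\,dt .
\]

\begin{theorem}[Cheskidov, Friedlander, and Pavlovi\'c]\label{t:inviscid}
For $\nu=0$, every solution converges exponentially in $l^2$ to $\alpha^0$.
Consequently, $W(T)/T\to\ed$ as $T\to\infty$.
\end{theorem}

The proof in \cite{CFP2} is written for $c=5/2$, and the appendix gives one for
every $c>0$. Theorem~\ref{t:inviscid} tells us that the limit in
Lemma~\ref{l:conv} is the inviscid attractor, and that the limit below is the
inviscid anomalous dissipation rate. It is not used to compute either limit.

\begin{theorem}\label{t:anomaly}
Let $0<c\leq3$, and for each $\nu>0$ let $a^\nu$ be any solution of
\eqref{e:dyadic}. Then
\[
\lim_{T\to\infty}\frac1T\int_0^T\nu\|a^\nu(t)\|_{H^1}^2\,dt=f_0\alpha^\nu_0,
\qquad\text{and}\qquad \lim_{\nu\to0}f_0\alpha_0^\nu=\ed>0 .
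\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:exist}, $\nu\|\alpha^\nu\|_{H^1}^2=f_0\alpha^\nu_0$. The
triangle inequality in $L^2(0,T;H^1)$ and the second estimate in \eqref{e:main}
therefore give
\[
\left|\Bigl(\frac1T\int_0^T\nu\|a^\nu(t)\|_{H^1}^2\,dt\Bigr)^{1/2}
-(f_0\alpha^\nu_0)^{1/2}\right|\leq\frac{|a^\nu(0)-\alpha^\nu|}{\sqrt T}.
\]
This proves the first limit. The second follows from Lemma~\ref{l:conv}.
\end{proof}

\begin{remark}
The theorem fails for $c>3$. The construction in Lemma~\ref{l:exist} still gives
a fixed point with $0<A_j\leq\sqrt5$, but now $q<1$. Hence this solution has
$\nu\|\alpha^\nu\|_{H^1}^2\leq5\nu(\alpha_0^0)^2/(1-q)\to0$. The same threshold
governs the regularity of the fixed point in \cite{BBFM}.
\end{remark}

\section{Dissipation length scale}

Monotonicity is also invoked in \cite{CF} to show that rapid decay sets in at
the predicted wavenumber. The bound of Lemma~\ref{l:exist} serves this purpose
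too. Let $c<3$ and $\mu\leq1$, and let $J$ be the least integer with
$\mu q^J\geq5$. Then
\[
\kappa_d:=2^J\sim\Bigl(\frac{\ed}{\nu^3}\Bigr)^{\frac1{2(3-c)}},
\]
with constants depending only on $c$. For $j\geq J$, equation \eqref{e:steady}
gives $A_j\leq A_{j-1}^2/5$. Starting from $A_{J-1}\leq\sqrt5$, we obtain
\[
A_{J+k}\leq5^{1-2^k},\qquad k\geq0 .
\]
The energy density on the attractor at wavenumber $\kappa=2^j$ is
\[
\mathcal E(\kappa)=2^{-j}(\alpha^\nu_j)^2
=2^{2c/9}A_j^2\,\ed^{2/3}\kappa^{-1-2c/3}.
\]
It thus decays exponentially in $\kappa/\kappa_d$ beyond $\kappa_d$, while
$A_j\to1$ at each fixed wavenumber as $\nu\to0$. For $c=1$ we recover
Kolmogorov's exponent $-5/3$ and wavenumber $(\ed/\nu^3)^{1/4}$.

\appendix
\section{The inviscid model}

Inequality \eqref{e:inv} below is from \cite[Section 4]{CFP2}. To remove its
right side we use a bound by the flux, in the spirit of the moment bounds of
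\cite{FGV}.

\begin{proof}[Proof of Theorem~\ref{t:inviscid}]
Let $\alpha=\alpha^0$, so that $\lambda^j\alpha_j^2\alpha_{j+1}=\ed$. Put
$u_j=a_j/\alpha_j\geq0$, $v_j=u_j-1$, and $d_j=v_j-v_{j-1}$, with $v_{-1}=0$.
Identity \eqref{e:balance} holds for $\nu=0$ and $b=a-\alpha$, and it becomes
\begin{equation}\label{e:inv}
\frac1{\ed}\ddt E_k+\sum_{j=0}^kd_j^2
=d_{k+1}^2-v_{k+1}^2-2v_k^2u_{k+1}\leq d_{k+1}^2 .
\end{equation}
Fix $T>0$. All integrals below are over $[0,T]$, and $C\geq1$ denotes constants
independent of $k$. By \eqref{e:energy}, $|a|\leq C$ on $[0,T]$ and
$\int u_k^2u_{k+1}\leq C$. Integrate the equation
$\alpha_{k+1}\ddt a_{k+1}=\ed(u_k^2-u_{k+1}u_{k+2})$ and apply the
Cauchy-Schwarz inequality twice. For $X_k=1+\int u_k^2$ this gives
\[
X_k\leq C+\Bigl(\int u_{k+1}^2u_{k+2}\Bigr)^{1/2}\Bigl(\int u_{k+2}\Bigr)^{1/2}
\leq CX_{k+2}^{1/4}.
\]
Iterating, $X_k\leq C^{4/3}(X_{k+2n})^{4^{-n}}$. Since $|a|\leq C$, the sequence
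$X_k$ grows at most geometrically, so letting $n\to\infty$ gives
$X_k\leq C^{4/3}$. Hence $\int d_k^2$ is bounded in $k$. Integrating
\eqref{e:inv} then shows that $\sum_j\int d_j^2<\infty$, and so
$\int d_{k+1}^2\to0$.

Finally, $v_j^2\leq(j+1)\sum_{i\leq j}d_i^2$, so $E_k\leq S\sum_{j\leq k}d_j^2$
with $S=\sum_j(j+1)\alpha_j^2<\infty$. Thus \eqref{e:inv} implies
$\ddt E_k+(\ed/S)E_k\leq\ed d_{k+1}^2$. Using an integrating factor and letting
$k\to\infty$, we conclude that $|b(T)|^2\leq e^{-\ed T/S}|b(0)|^2$. In
particular, $|a(T)|$ is bounded and $a_0(T)\to\alpha^0_0$, so $W(T)/T\to\ed$.
\end{proof}

\end{document}
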